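\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\run}{run}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathbf m}
\newcommand{\p}{\mathbf p}
\newcommand{\g}{\mathbf g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title[Jordan blocks of Jucys-Murphy elements]{Jordan blocks of Jucys-Murphy
elements on irreducible modules of symmetric groups and Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

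\begin{abstract}
We compute the common minimal polynomial of the Jucys-Murphy elements on every
irreducible module of a symmetric group in positive characteristic. More
generally, we compute it on every integral irreducible module of an affine Hecke
algebra of type $A$ at a root of unity, in any characteristic. The size of the
largest Jordan block is the length of a longest chain of nested segments. It is
also the least number of completely splittable modules whose induction product
has the given module as a composition factor. This extends results of Kleshchev,
Ruff and Gurevich.
\end{abstract}

\maketitle

\section{Introduction}

The Jucys-Murphy elements $x_k=(1,k)+\dots+(k-1,k)$ generate the Gelfand-Tsetlin
subalgebra of the group algebra of $S_n$. In characteristic zero they are
diagonal in Young's seminormal basis. In characteristic $p$ their eigenvalues
collide and Jordan blocks appear, and the same happens for Hecke algebras. The
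irreducible modules on which all $x_k$ remain diagonalizable are called completely
splittable, or calibrated. They were constructed and classified in various
settings in \cite{Ch}, \cite{W}, \cite{K1}, \cite{Ra}, \cite{Ru}, \cite{KR}. For an
arbitrary irreducible module, the largest Jordan blocks of the last element $x_n$
are given by the modular branching rules \cite{Gr}, \cite{K2}. The branching rules
do not determine the blocks of the other $x_k$, since they describe only some of
the composition factors of a restriction.

For complex representations of $p$-adic general linear groups, Gurevich \cite{Gu}
introduced the width of an irreducible representation. It is the least number of
ladder representations \cite{LM} whose product contains the given one. He
expressed it through nested segments and through Jacquet modules, and deduced that
it is subadditive. In that setting the segments lie on a line. In positive
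characteristic, or at a root of unity, they wind around a circle and the
irreducible characters depend on the field. In positive characteristic these
characters are not known in general.

We find, for each irreducible module and each eigenvalue, the largest Jordan block
that occurs among $x_1,\dots,x_n$ (Theorem \ref{thm-main}). The answer is the
length of a longest chain of nested segments on the circle. Similar chains
describe the cells of affine type $A$ \cite{Sh}, \cite{Mc}. For the upper bound we
place the module in a product of calibrated modules and separate the eigenvalues
of the factors by a deformation. For the lower bound we regard a character as a
function on a loop group and study its degree along lines of rank one. As a
consequence, Gurevich's subadditivity holds at roots of unity in every
characteristic (Corollary \ref{cor-product}).

For symmetric groups the answer is read off the rows of a partition (Theorem
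\ref{thm-sym}). The case of blocks of size one is the criterion of \cite{K1}. We
also obtain vanishing conditions for decomposition numbers and for branching
multiplicities (Corollary \ref{cor-sym}). We do not determine the full Jordan form
of an individual $x_k$.

\section{Preliminaries}

Let $\F$ be an algebraically closed field and $q\in\F^\times$. We assume that
$1+q+\dots+q^{e-1}=0$ for some $e\geq 2$, and we take $e$ minimal. Thus either $q$
is a primitive $e$th root of unity, or $q=1$ and $\F$ has characteristic $e$. Put
$I=\Z/e\Z$. For $i\in I$ let $\langle i\rangle=q^i$ if $q\neq1$, and
$\langle i\rangle=i\in\F$ if $q=1$.

The affine Hecke algebra $H_n$ is generated by $T_1,\dots,T_{n-1}$ and commuting
elements $x_1,\dots,x_n$, which are invertible if $q\neq1$. The $T_k$ satisfy the
braid relations and $(T_k-q)(T_k+1)=0$. Further, $T_kx_l=x_lT_k$ for
$l\neq k,k+1$, and
\[
T_kx_kT_k=qx_{k+1}\quad(q\neq1),\qquad T_kx_kT_k+T_k=x_{k+1}\quad(q=1).
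\]
Modules are finite dimensional. Unless stated otherwise they are \emph{integral},
that is, all eigenvalues of the $x_k$ have the form $\langle i\rangle$. We write
$M\circ M'$ for the module induced from $M\boxtimes M'$.

Let $\mathcal S$ be the complex vector space with basis the words in the alphabet
$I$. It is a commutative algebra under the shuffle product. The character of $M$
is $\ch M=\sum_u(\dim M_u)\,u\in\mathcal S$, where $M_u$ is the simultaneous
generalized eigenspace of $x_1,\dots,x_n$ with eigenvalues
$\langle u_1\rangle,\dots,\langle u_n\rangle$. The coefficient of $u$ in
$\varphi\in\mathcal S$ is denoted by $\varphi(u)$, and $u$ \emph{occurs} in
$\varphi$ if $\varphi(u)\neq0$.

\begin{theorem}[\cite{Gr}, \cite{GV}, \cite{AM} for $q\neq1$; \cite{K2}, Chapters
4, 5 and 9, for $q=1$]\label{thm-known}\
\begin{itemize}
\item[(i)] The irreducible characters are linearly independent, and
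$\ch(M\circ M')$ is the shuffle product of $\ch M$ and $\ch M'$.
\item[(ii)] The number of irreducible $H_n$-modules is the dimension of the
component of principal degree $n$ in $U^+(\widehat{\mathfrak{sl}}_e)$. It is the
coefficient of $z^n$ in $\prod_{\ell\geq1}(1-z^{e\ell})(1-z^\ell)^{-e}$.
\item[(iii)] There is a unique irreducible $H_r$-module in whose character the
word $i^r$ occurs. On it $x_r$ has a Jordan block of size $r$ with eigenvalue
$\langle i\rangle$.
\end{itemize}
\end{theorem}

\begin{definition}
For an $H_n$-module $M$, let $J_i(M)$ be the largest size of a Jordan block with
eigenvalue $\langle i\rangle$ of any of $x_1,\dots,x_n$ on $M$, or $0$ if there is
no such block. For $0\neq\varphi\in\mathcal S$, let $\run_i(\varphi)$ be the
largest $r$ such that a word with $r$ consecutive letters $i$ occurs in $\varphi$.
\end{definition}

Suppose that a word in $\ch M$ has $r$ consecutive letters $i$. Restrict $M$ to
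the copy of $H_r$ attached to these positions and apply Theorem
\ref{thm-known}(iii) to a composition factor. This gives
\begin{equation}\label{eq-run}
\run_i(\ch M)\leq J_i(M).
\end{equation}

\subsection{Calibrated modules}

An irreducible module is \emph{calibrated} if all $x_k$ are diagonalizable on it.
The following is the construction of homogeneous modules in \cite{KR}, transferred
to $H_n$ by the isomorphism of \cite{BK}.

\begin{theorem}[\cite{KR}, Section 3]\label{thm-KR}
Let $u$ be a word in which, for every $j$, both $j-1$ and $j+1$ appear between any
two letters $j$. Consider the words obtained from $u$ by repeatedly interchanging
adjacent letters $a,b$ with $a-b\neq0,\pm1$. Their sum, each taken once, is the
character of a calibrated module.
\end{theorem}

The reference covers $e\geq3$. For $e=2$ the word $u$ alternates, and it is the
character of a one-dimensional module. We say that a module \emph{involves} $i$ if
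the letter $i$ appears in its character.

\begin{proposition}\label{prop-upper}
Let $C_1,\dots,C_r$ be calibrated modules, exactly $r_i$ of which involve $i$.
Then $J_i(C_1\circ\dots\circ C_r)\leq r_i$.
\end{proposition}

\begin{proof}
Put $z*x=zx$ if $q\neq1$, and $z*x=z+x$ if $q=1$. Twist each $C_l$ by the
automorphism $x_k\mapsto z_l*x_k$, and let $M(z)$ be the product of the twisted
modules, which need not be integral. Its underlying space does not depend on $z$,
and the matrices of the $x_k$ are polynomial in $z$.

As a module over $\F[x_1,\dots,x_n]$, the space $M(z)$ has a filtration indexed by
the minimal coset representatives. Each quotient is the outer tensor product of
the twisted modules with the variables shuffled, so it is semisimple. For generic
$z$ the $r$ factors have disjoint sets of eigenvalues. Then different quotients
have no joint eigenvalue in common, so the $x_k$ are diagonalizable on $M(z)$.
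Hence
\[
\prod_{l=1}^r\ \prod_{j:\ C_l\text{ involves }j}
\bigl(x_k-z_l*\langle j\rangle\bigr)=0
\]
on $M(z)$ for generic $z$, and therefore for all $z$. Now take the trivial twists.
\end{proof}

\section{Irreducible modules defined by aperiodic multisegments}

In this section we derive the parametrization of the irreducible modules by
multisegments (cf. \cite{AM}, \cite{MS}) in the form that we need. The map $\g$
below is the generic extension map of \cite{Re} and \cite{DD}, and Lemma
\ref{lem-greedy} is a combinatorial form of its known properties.

\begin{definition}
A \emph{segment} is a nonempty interval $\Delta=[a,b]$ of integers, taken up to
translation by $e\Z$. It has length $|\Delta|=b-a+1$ and \emph{ends in}
$b\bmod e$. We write $[j]=[j,j]$. A \emph{multisegment} $\m$ is a finite formal sum
of segments, and its \emph{size} is the sum of their lengths. Let $\p_\ell$ be the
sum of the $e$ different segments of length $\ell$. We call $\m$ \emph{aperiodic}
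if no $\p_\ell$ is a summand of $\m$.
\end{definition}

The series in Theorem \ref{thm-known}(ii) counts the aperiodic multisegments by
size.

\subsection{Leading multisegments}

Put $\|\m\|=\sum_{\Delta\in\m}|\Delta|^2$. We order multisegments by the value of
$\|\m\|$, and break ties lexicographically by the multiplicities, for a fixed
enumeration of the segments. This total order is compatible with addition.

Let $R=\C[Y_\Delta]$ be the polynomial ring with one variable of degree $|\Delta|$
for each segment, and put $Y^\m=\prod_{\Delta\in\m}Y_\Delta$. For $P\neq0$ let
$\ini(P)$ be the \emph{smallest} $\m$ such that $Y^\m$ appears in $P$. Then
$\ini(PQ)=\ini(P)+\ini(Q)$.

Let $\pi:R\to\mathcal S$ be the homomorphism that sends $Y_{[a,b]}$ to the word
$(a,a+1,\dots,b)$. This word is the character of a one-dimensional module, so each
$\pi(Y^\m)$ is the character of a module. A word occurs in $\pi(Y^\m)$ if and only
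if it can be partitioned into subwords that spell the segments of $\m$.

Define a multisegment $\g(u)$ for each word $u$ as follows. For the empty word it
is $0$. To obtain $\g(uj)$ from $\g(u)$, extend a longest segment ending in $j-1$
by one step to the right. If there is no such segment, add $[j]$.

\begin{lemma}\label{lem-greedy}\
\begin{itemize}
\item[(i)] The word $u$ occurs in $\pi(Y^{\g(u)})$. If $u$ occurs in $\pi(Y^\m)$,
then $\m\leq\g(u)$.
\item[(ii)] Every aperiodic multisegment has the form $\g(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first statement is clear. Let $d_{j,\ell}(\m)$ be the number of pairs
consisting of a segment $[a,b]$ of $\m$ and an integer $c\in[a,b]$ with
$c\equiv j$ and $c-a+1\geq\ell$. For $\ell\geq2$, the difference
$d_{j-1,\ell-1}-d_{j,\ell}$ counts the segments of length at least $\ell-1$ that
end in $j-1$. Hence the numbers $d_{j,\ell}(\m)$ determine $\m$.

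Suppose that $\m$ arises from $\m'$ by extending any segment ending in $j-1$, or
by adding $[j]$. Only the numbers with first index $j$ change. The number
$d_{j,1}$ increases by one, and
\[
d_{j,\ell}(\m)\leq\min\{d_{j,\ell}(\m')+1,\ d_{j-1,\ell-1}(\m')\}
\qquad(\ell\geq2).
\]
Equality holds for the step that defines $\g$. By induction on the length of $u$,
if $u$ occurs in $\pi(Y^\m)$ then $d_{j,\ell}(\m)\leq d_{j,\ell}(\g(u))$ for all
$j,\ell$. For $\m$ of size $n$ we have
$2\sum_{j,\ell}d_{j,\ell}(\m)=\|\m\|+n$. So either $\m=\g(u)$ or
$\|\m\|<\|\g(u)\|$.

(ii) Let $\m\neq0$ be aperiodic, and let $\mu_j$ be the largest length of a segment
of $\m$ ending in $j$, or $0$ if there is none. By aperiodicity the $\mu_j$ are not
all equal, so $\mu_j>\mu_{j-1}$ for some $j$. Among the segments of $\m$ that end in
$j$ and are longer than $\mu_{j-1}$ choose a shortest one, of length $\ell$. Remove
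its last point to obtain $\m'$. If $\m'=\g(u)$ then $\m=\g(uj)$. By induction it is
enough to check that $\m'$ is aperiodic.

Otherwise $\p_{\ell-1}$ is a summand of $\m'$. Then $\m$ has a segment of length
$\ell-1$ ending in $j$, and the choice of $\ell$ gives $\mu_{j-1}=\ell-1$. So the
shortened segment was already present in $\m$, and $\p_{\ell-1}$ is a summand of
$\m$. This is a contradiction.
\end{proof}

For $0\neq\varphi\in\mathcal S$ put $\nu(\varphi)=\min\{\g(u):\varphi(u)\neq0\}$.
Let $\mathcal A_n\subset\mathcal S$ be the span of the characters of
$H_n$-modules.

\begin{proposition}\label{prop-label}\
\begin{itemize}
\item[(i)] Let $P\in R$ be homogeneous with $\m=\ini(P)$ aperiodic. Then
$\pi(P)\neq0$ and $\nu(\pi(P))=\m$.
\item[(ii)] Every nonzero $\varphi\in\mathcal A_n$ equals $\pi(P)$ for some $P$ as
in {\rm(i)}.
\item[(iii)] The map $L\mapsto\nu(\ch L)$ is a bijection from the irreducible
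$H_n$-modules to the aperiodic multisegments of size $n$. We denote its inverse by
$\m\mapsto L(\m)$.
\item[(iv)] If $\m=\m_1+\dots+\m_r$ is aperiodic, then $L(\m)$ is a composition
factor of $L(\m_1)\circ\dots\circ L(\m_r)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{lem-greedy}, every word $u$ in $\pi(P)$ has $\g(u)\geq\m$. There
is a word with $\g(u)=\m$, and $Y^\m$ is the only monomial of $P$ that contributes
to its coefficient.

(ii) By (i), the elements $\pi(Y^\m)$ with $\m$ aperiodic of size $n$ are linearly
independent. By Theorem \ref{thm-known}(ii) they form a basis of $\mathcal A_n$.

(iii) The values of the map are aperiodic by (i) and (ii). Characters have
nonnegative coefficients, so every nonzero module $M$ has a composition factor $L$
with $\nu(\ch L)=\nu(\ch M)$. Taking $\ch M=\pi(Y^\m)$ shows that the map is onto.
The two sets have the same cardinality.

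(iv) Write $\ch L(\m_l)=\pi(P_l)$ with $\ini(P_l)=\m_l$. Then
$\nu(\pi(P_1\cdots P_r))=\m$ by (i), and we conclude as in (iii).
\end{proof}

\subsection{Chains and ladders}

We write $\Gamma\subseteq\Delta$ if this inclusion holds for some representatives
of the two segments. This is a partial order.

\begin{definition}
A \emph{chain} in $\m$ is a summand $\Delta_1+\dots+\Delta_r$ of $\m$ with
$\Delta_1\supseteq\dots\supseteq\Delta_r$. Repeated segments are allowed. It is an
\emph{$i$-chain} if moreover $\Delta_r\supseteq[i]$. Let $w_i(\m)$ be the largest
number of terms of an $i$-chain in $\m$, and put $w(\m)=\max_iw_i(\m)$. We call
$\m$ a \emph{ladder} if $w(\m)\leq1$.
\end{definition}

Two segments that end in the same residue are comparable. So a ladder has at most
one segment ending in each residue.

Given $\m$, let $\m^{(1)}$ consist of one copy of each maximal segment of $\m$. Let
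$\m^{(2)}$ be defined in the same way from $\m-\m^{(1)}$, and so on. A segment of
$\m^{(l)}$ is the last term of a chain with $l$ terms. We obtain the usual
decomposition of a partially ordered set into antichains:
\begin{equation}\label{eq-layers}
\m=\m^{(1)}+\dots+\m^{(w(\m))}.
\end{equation}
Each $\m^{(l)}$ is a ladder, and for $l>w_i(\m)$ none of its segments contains
$[i]$.

\begin{lemma}\label{lem-ladder}
If $\m$ is an aperiodic ladder, then $L(\m)$ is calibrated. It involves $i$ only if
some segment of $\m$ contains $[i]$.
\end{lemma}

\begin{proof}
We first show that if $\g(vj)$ is a ladder then so is $\g(v)$. This is clear if
$[j]$ was added. Suppose that $\Delta^-$ was extended to $\Delta$, and let $\Gamma$
be another term of $\g(v)$. If $\Gamma\subseteq\Delta^-$ then
$\Gamma\subseteq\Delta$, which is impossible. If $\Delta^-\subseteq\Gamma$, then
$\Gamma$ ends in $j-1$, because $\Delta\not\subseteq\Gamma$. As $\Delta^-$ is a
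longest such segment, $\Gamma=\Delta^-$, and we are back in the first case.

Now write $\m=\g(u)$. Then $\g(v)$ is a ladder for every prefix $v$ of $u$. Suppose
that $u_k=u_l=j$ with $k<l$ and with no $j$ in between. After step $k$ one segment
$\Delta$ ends in $j$, and no segment ends in $j-1$. If $j+1$ does not appear between
the positions $k$ and $l$, then two segments end in $j$ after step $l$. If $j-1$
does not appear there, then step $l$ adds $[j]$, which is contained in the segment
grown from $\Delta$. Neither can happen in a ladder. So Theorem \ref{thm-KR} applies
to $u$. The interchanges in that theorem do not change $\g(u)$, so the resulting
calibrated module is $L(\m)$.
\end{proof}

\section{Jordan blocks on the modules $L(\m)$}

Fix $i\in I$, and denote an integer representative of it by the same letter. The
main step is the inequality $w_i(\nu(\varphi))\leq\run_i(\varphi)$. We prove it by
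comparing two notions of degree on $R$.

\subsection{Characters as functions on a loop group}

Let $\widetilde N$ be the group of upper unitriangular complex matrices
$M=(m_{a,c})_{a,c\in\Z}$ with $m_{a+e,c+e}=m_{a,c}$. We regard $R$ as its
coordinate ring by setting $Y_{[a,b]}(M)=m_{a,b+1}$. For $a,c\in\Z$ put
\[
M_{ac}(t)=\sum_{l\in\Z}m_{a,c+le}\,t^l,
\qquad\text{so that}\quad M_{a+e,c}=tM_{ac},\quad M_{a,c+e}=t^{-1}M_{ac}.
\]
The map $M\mapsto M(t)=(M_{ac}(t))_{1\leq a,c\leq e}$ identifies $\widetilde N$
with the group of $e\times e$ matrices over $\C[[t]]$ that are upper unitriangular
modulo $t$. Let $N$ be the subgroup defined by $\det M(t)=1$, and let
$\cI\subset R$ be the ideal of polynomials vanishing on $N$.

For $j\in I$ let $E_j$ be the periodic matrix with entries $1$ in the positions
$(a,a+1)$, $a\equiv j$, and $0$ elsewhere. Put $X_j(s)=1+sE_j\in N$. The $E_j$ are
the Chevalley generators of the positive part of the loop algebra of
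$\mathfrak{sl}_e$. Hence the $X_j(s)$ generate the image of $N$ modulo any power of
$t$. Matrix multiplication shows that $\pi(P)(j_1\dots j_k)$ is the coefficient of
$s_1\cdots s_k$ in $P(X_{j_1}(s_1)\cdots X_{j_k}(s_k))$. Since
$X_j(s)X_j(s')=X_j(s+s')$, we obtain the standard formula
\begin{equation}\label{eq-eval}
P\bigl(X_{j_1}(s_1)\cdots X_{j_k}(s_k)\bigr)
=\sum_{n_1,\dots,n_k\geq0}\pi(P)(j_1^{n_1}\dots j_k^{n_k})\,
\frac{s_1^{n_1}\cdots s_k^{n_k}}{n_1!\cdots n_k!}.
\end{equation}
In particular $\pi(\cI)=0$.

Let $(\alpha_a)_{a\leq i}$ and $(\beta_b)_{b\geq i}$ be finitely supported complex
sequences, extended by zero to $\Z$. Let $Z$ be the strictly upper triangular
periodic matrix with entries $z_{a,c}=\sum_k\alpha_{a+ke}\beta_{c-1+ke}$. We call
such a $Z$ a \emph{direction}. The matrix $Z(t)$ has rank at most one, since
\begin{equation}\label{eq-rank}
Z_{ac}(t)=\Bigl(\sum_k\alpha_{a+ke}t^{-k}\Bigr)
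\Bigl(\sum_l\beta_{c-1+le}t^{l}\Bigr).
\end{equation}

\begin{definition}
For $r\geq0$ put
\begin{align*}
B_r&=\{P\in R:\ \deg_sP(gX_i(s)h)\leq r\text{ for all }g,h\in N\},\\
F_r&=\{P\in R:\ \deg_sP(M+sZ)\leq r\text{ for all }M\in\widetilde N
\text{ and all directions }Z\}.
\end{align*}
\end{definition}

By \eqref{eq-eval}, if $\run_i(\pi(P))\leq r$ then $P\in B_r$. Clearly
$F_rF_{r'}\subseteq F_{r+r'}$, and $Y_\Delta\in F_0$ when $\Delta$ does not contain
$[i]$.

The derivative along $Z$ is $\sum_{a\leq i\leq b}\alpha_a\beta_b\partial_{[a,b]}$,
where $\partial_\Delta=\partial/\partial Y_\Delta$. Expand its $(r+1)$st power in
$\alpha$ and $\beta$. We find that $F_r$ is the common kernel of the operators
\begin{equation}\label{eq-perm}
\sum_{\sigma\in S_{r+1}}\ \prod_{l=1}^{r+1}\partial_{[a_l,b_{\sigma(l)}]},
\qquad a_1\leq\dots\leq a_{r+1}\leq i\leq b_{r+1}\leq\dots\leq b_1.
\end{equation}
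These operators are homogeneous, so $F_r$ is a graded subspace of $R$.

\subsection{Leading terms of $F_r$}

\begin{lemma}\label{lem-perm}
If $0\neq Q\in F_r$, then $w_i(\ini(Q))\leq r$.
\end{lemma}

\begin{proof}
Suppose that $\m=\ini(Q)$ has an $i$-chain $\mathbf c$ with $r+1$ terms. We can
write $\mathbf c=\sum_l[a_l,b_l]$ with $a_l,b_l$ as in \eqref{eq-perm}. Put
$\mathbf c_\sigma=\sum_l[a_l,b_{\sigma(l)}]$, and apply \eqref{eq-perm} to $Q$. The
coefficient of $Y^{\m-\mathbf c}$ in the result is a combination, with positive
weights, of the coefficients of the monomials $Y^{\m-\mathbf c+\mathbf c_\sigma}$
in $Q$.

By the rearrangement inequality, either $\mathbf c_\sigma=\mathbf c$ or
$\|\mathbf c_\sigma\|<\|\mathbf c\|$. In the second case the monomial is smaller
than $Y^\m$, so it does not appear in $Q$. Hence the operator \eqref{eq-perm} does
not annihilate $Q$, a contradiction.
\end{proof}

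The determinants in the next lemma are the cylindric determinants of \cite{GK}.
Their leading terms are found as for the quantum Grassmannian in \cite{SS}.

\begin{lemma}\label{lem-minor}
For every multisegment $\m$ there is a homogeneous $Q_\m\in F_{w_i(\m)}$ with
$\ini(Q_\m)=\m$. Moreover, $Q_{\p_\ell}$ can be chosen in $F_1\cap\cI$.
\end{lemma}

\begin{proof}
First let $\m$ be a ladder with $k\geq1$ segments. No two of the intervals that
represent its segments are nested. So we can list all these intervals as
$[a_l,c_l-1]$, $l\in\Z$, where $a_l$ and $c_l$ are strictly increasing,
$a_{l+k}=a_l+e$ and $c_{l+k}=c_l+e$. Let $D_\m$ be the coefficient of $t^0$ in
$\det(M_{a_lc_{l'}}(t))_{1\leq l,l'\leq k}$. By \eqref{eq-rank} we have
$D_\m\in F_1$. Expanding the determinant gives
\[
D_\m=\sum_{\sigma}\pm\prod_{l=1}^k m_{a_l,c_{\sigma(l)}}.
\]
Here $\sigma$ runs over the affine symmetric group, that is, over the bijections of
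$\Z$ with $\sigma(l+k)=\sigma(l)+k$ and $\sum_{l=1}^k(\sigma(l)-l)=0$.

All nonzero terms have the same degree, and the term of $\sigma$ is $\pm Y^{\m'}$
with $\|\m'\|=\sum_l(c_{\sigma(l)}-a_l)^2$. If $\sigma(l)>\sigma(l+1)$, then
interchanging these two values periodically lowers the Coxeter length of $\sigma$.
It also lowers this sum of squares, by
$2(c_{\sigma(l)}-c_{\sigma(l+1)})(a_{l+1}-a_l)>0$. So the sum has a strict minimum
at $\sigma=1$, and $\ini(D_\m)=\m$.

For $\m=\p_\ell$ take $a_l=l$ and $c_l=l+\ell$. Up to sign, $D_{\p_\ell}$ is the
coefficient of $t^\ell$ in $\det M(t)$, so it lies in $\cI$. For a general $\m$ use
\eqref{eq-layers} and put
$Q_\m=\prod_{l\leq w_i(\m)}D_{\m^{(l)}}\prod_{l>w_i(\m)}Y^{\m^{(l)}}$.
\end{proof}

\begin{lemma}\label{lem-reduce}
If $Q\in F_r$ is homogeneous and $\pi(Q)\neq0$, then $w_i(\nu(\pi(Q)))\leq r$.
\end{lemma}

\begin{proof}
Among the homogeneous elements of $F_r$ with the same image under $\pi$, choose $Q$
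with $\m=\ini(Q)$ as large as possible. By Lemma \ref{lem-perm}, $w_i(\m)\leq r$.

Suppose that $\m=\m'+\p_\ell$. Into any nested family of intervals containing $i$
one can insert an interval of length $\ell$ containing $i$. Therefore
$w_i(\m')\leq r-1$, and $Q_{\m'}Q_{\p_\ell}\in F_r\cap\cI$. Subtracting a suitable
multiple of this element from $Q$ increases $\ini(Q)$ and does not change
$\pi(Q)$. This contradicts the choice of $Q$. So $\m$ is aperiodic, and
$\nu(\pi(Q))=\m$ by Proposition \ref{prop-label}(i).
\end{proof}

\subsection{The size of the Jordan blocks}

Call a segment \emph{short} if it contains exactly one integer congruent to $i$.
The next proposition passes from $B_r$ to the spaces $F_r$. It is proved in
Appendix \ref{sec-app}.

\begin{proposition}\label{prop-pivot}
Let $P\in B_r$ and let $\Delta$ be a short segment. Then
$Y_\Delta^dP\in F_{r+d}+\cI$ for all sufficiently large $d$.
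\end{proposition}

\begin{proposition}\label{prop-lower}
For every nonzero $\varphi\in\mathcal A_n$ we have
$w_i(\nu(\varphi))\leq\run_i(\varphi)$.
\end{proposition}

\begin{proof}
Write $\varphi=\pi(P)$ with $P$ homogeneous and $\m=\ini(P)=\nu(\varphi)$
aperiodic. Put $r=\run_i(\varphi)$, so that $P\in B_r$. We may assume that
$w_i(\m)>0$. Let $\Gamma$ be the last term of a longest $i$-chain in $\m$.

We claim that there is a short segment $\Delta\subseteq\Gamma$ such that
$\m+d\Delta$ is aperiodic for all $d$. If $\Gamma$ is short, take $\Delta=\Gamma$.
Otherwise $\Gamma\supseteq[i,i+e]$, so $\Gamma$ contains the two different short
segments $[i-1,i]$ and $[i,i+1]$. Adding copies of one of them destroys
aperiodicity only if it is the unique segment of length $2$ missing from $\m$. So
at least one of the two will do.

The copies of $\Delta$ prolong the chain, so $w_i(\m+d\Delta)\geq w_i(\m)+d$. By
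Proposition \ref{prop-label}(i), $\nu(\pi(Y_\Delta^dP))=\m+d\Delta$. By Proposition
\ref{prop-pivot}, for large $d$ we have $\pi(Y_\Delta^dP)=\pi(Q)$ with
$Q\in F_{r+d}$. Since $F_{r+d}$ is graded, we may take $Q$ homogeneous. Lemma
\ref{lem-reduce} now gives $w_i(\m)+d\leq r+d$.
\end{proof}

The upper and the lower bound now meet.

\begin{theorem}\label{thm-main}
Let $\m$ be an aperiodic multisegment of size $n\geq1$ and let $i\in I$. The
following numbers are equal:
\begin{itemize}
\item[(a)] $w_i(\m)$;
\item[(b)] $\run_i(\ch L(\m))$;
\item[(c)] $J_i(L(\m))$;
\item[(d)] the least number of factors involving $i$ in a product of calibrated
modules that has $L(\m)$ as a composition factor.
\end{itemize}
Thus $\prod_{i\in I}(x-\langle i\rangle)^{w_i(\m)}$ is the monic polynomial of
least degree satisfied by each of $x_1,\dots,x_n$ on $L(\m)$. The least total
number of factors in a product as in {\rm(d)} is $w(\m)$.
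\end{theorem}

\begin{proof}
We have (a) $\leq$ (b) by Proposition \ref{prop-lower}, (b) $\leq$ (c) by
\eqref{eq-run}, and (c) $\leq$ (d) by Proposition \ref{prop-upper}. The ladders in
\eqref{eq-layers} are aperiodic. By Proposition \ref{prop-label}(iv), $L(\m)$ is a
composition factor of $L(\m^{(1)})\circ\dots\circ L(\m^{(w(\m))})$. By Lemma
\ref{lem-ladder} the factors are calibrated, and at most $w_i(\m)$ of them involve
$i$. Hence (d) $\leq$ (a). This product has $w(\m)$ factors, and by (d) every such
product has at least $\max_iw_i(\m)=w(\m)$ factors.
\end{proof}

\begin{corollary}\label{cor-product}
Every composition factor $L(\m)$ of $L(\m')\circ L(\m'')$ satisfies
$w_i(\m)\leq w_i(\m')+w_i(\m'')$. For each $i$, equality holds for at least one
composition factor.
\end{corollary}

\begin{proof}
On characters of modules, $\run_i$ is additive under the shuffle product. Its value
on a module is the maximum of its values on the composition factors.
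\end{proof}

\section{Jordan blocks for symmetric groups}

The quotient of $H_n$ by the relation $x_1=\langle0\rangle$ is $\F S_n$ when $q=1$,
and the Iwahori-Hecke algebra of $S_n$ otherwise. The $x_k$ become the Jucys-Murphy
elements. The node in row $a$ and column $c$ of a Young diagram has residue
$c-a\in I$. A partition is $e$-regular if no positive part is repeated $e$ times.

We use two standard facts about the Specht modules $S^\lambda$ and the irreducible
modules $D^\mu$, where $\mu$ is $e$-regular \cite{J}, \cite{DJ1}, \cite{DJ2}. First,
$\ch S^\lambda$ is the sum of the residue words of the standard $\lambda$-tableaux.
Second, every composition factor $D^\mu$ of $S^\lambda$ has
$\mu\trianglerighteq\lambda$, and $D^\lambda$ is a composition factor when $\lambda$
is $e$-regular.

Put $\m_\lambda=\sum_a[1-a,\lambda_a-a]$, the sum being over the nonempty rows.
This multisegment is aperiodic when $\lambda$ is $e$-regular.

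\begin{lemma}\label{lem-D}
If $\lambda$ is $e$-regular, then $D^\lambda\cong L(\m_\lambda)$.
\end{lemma}

\begin{proof}
Every word in $\ch S^\mu$ is a shuffle of the rows of $\mu$. Hence
$\nu(\ch D^\mu)\geq\m_\mu$ by Lemma \ref{lem-greedy}(i). If
$\mu\vartriangleright\lambda$, then $\sum\mu_a^2>\sum\lambda_a^2$, so
$\m_\mu>\m_\lambda$. Thus a word $u$ with $\g(u)=\m_\lambda$ occurs in no
composition factor of $S^\lambda$ other than $D^\lambda$. Such a word exists, and it
is enough to show that it is the residue word of a standard $\lambda$-tableau.

We prove this for all partitions $\lambda$ by induction on the size. The last
letter $j$ of $u$ supplies the last point of the segment of some row $a$. If
$\lambda_{a+1}=\lambda_a$, then before this step row $a+1$ gives a segment of length
$\lambda_a$ ending in $j-1$. The step would then have produced a segment longer than
$\lambda_a$. So the last node of row $a$ is removable, and induction applies.
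\end{proof}

For two nonempty rows $a<b$ of $\lambda$, write $a\to b$ if the interval
\[
[\,b-a,\ \lambda_a-\lambda_b+b-a\,]
\]
contains a multiple of $e$. Let $w_i(\lambda)$ be the largest $r$ for which there
are rows $a_1\to a_2\to\dots\to a_r$ such that row $a_r$ has a node of residue $i$.
Put $w_i(\lambda)=0$ if $\lambda$ has no such node.

\begin{theorem}\label{thm-sym}
Let $\lambda$ be an $e$-regular partition of $n$. The least common multiple of the
minimal polynomials of the Jucys-Murphy elements $x_1,\dots,x_n$ on $D^\lambda$ is
\[
\prod_{i\in I}(x-\langle i\rangle)^{w_i(\lambda)}.
\]
\end{theorem}

\begin{proof}
As $\lambda$ is $e$-regular, the segments of $\m_\lambda$ are pairwise different. So
along a chain the lengths strictly decrease and the row numbers increase. For
$a<b$, the translate of $[1-b,\lambda_b-b]$ by $ke$ lies in $[1-a,\lambda_a-a]$ if
and only if $b-a\leq ke\leq\lambda_a-\lambda_b+b-a$. Hence
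$w_i(\m_\lambda)=w_i(\lambda)$. Apply Lemma \ref{lem-D} and Theorem \ref{thm-main}.
\end{proof}

\begin{remark}
If $\lambda$ has $h\geq2$ rows, there are no arrows exactly when
$\lambda_1-\lambda_h+h\leq e$. This is the criterion for complete splittability in
\cite{K1}. For a larger example take $q=1$, $e=3$ and $\lambda=(7,4,2,2,1)$. The
sequences $1\to2\to4$, $1\to2\to3$ and $1\to2\to3\to5$ are longest for the residues
$0$, $1$ and $2$. The polynomial is $x^3(x-1)^3(x-2)^4$.
\end{remark}

For any partition $\lambda$, let $v_i(\lambda)$ be the largest number of nodes of
residue $i$ in $\lambda$ that can be listed so that each lies strictly below and
strictly to the left of the previous one.

\begin{corollary}\label{cor-sym}\
\begin{itemize}
\item[(i)] For every partition $\lambda$ and every $i\in I$,
\[
\max\{w_i(\mu):\ [S^\lambda:D^\mu]\neq0\}=v_i(\lambda).
\]
\item[(ii)] If $D^\mu$ is a composition factor of the restriction of $D^\lambda$ to
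a smaller symmetric group or Hecke algebra, then $w_i(\mu)\leq w_i(\lambda)$ for all
$i\in I$.
\end{itemize}
\end{corollary}

\begin{proof}
Consecutive entries of a standard tableau fill a skew diagram. If they all have
residue $i$, then no two of its nodes are adjacent, so they form an antichain in
$\lambda$. Conversely, every antichain carries consecutive entries in some standard
tableau. Thus $\run_i(\ch S^\lambda)=v_i(\lambda)$, and (i) follows from Theorem
\ref{thm-main}. Part (ii) follows from Theorem \ref{thm-sym}.
\end{proof}

\appendix
\section{}\label{sec-app}

Put $\cO=\C[[s^{-1}]]$ and $\mathcal K=\C((s^{-1}))$. For a commutative
$\C$-algebra $A$, let $N(A)$ be the group of $e\times e$ matrices over $A[[t]]$ that
have determinant $1$ and are upper unitriangular modulo $t$. We write $E_{ab}$ for
the $e\times e$ matrix units, so that $X_1(s)=1+sE_{12}$ and $X_e(s)=1+stE_{e1}$.

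Translation of the indices of periodic matrices preserves $N$ and permutes the
residues cyclically. So in each proof below we may choose the value of $i$.

\begin{lemma}\label{lem-factor}
Let $G\in N(\mathcal K)$. Assume that all entries and all $2\times2$ minors of $G$
lie in $s\cO[[t]]$, and that the constant term of $G_{12}$ in $t$ lies in
$s\cO^\times$. Then $G\in N(\cO)\,X_1(\eta)\,N(\cO)$ for some $\eta\in s\cO^\times$.
\end{lemma}

\begin{proof}
The assumptions are preserved when $G$ is multiplied by an element of $N(\cO)$ on
either side. For the minors this follows from the Cauchy-Binet formula, and the
constant term of $G_{12}$ changes by an element of $\cO$. All the operations below
are multiplications of this kind.

Let $\eta$ be the constant term of $G_{12}$. Then
$\delta=\eta/G_{12}\in1+t\cO[[t]]$. Multiplying on the left by
$\diag(\delta,\delta^{-1},1,\dots,1)$, we may assume that $G_{12}=\eta$.

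Subtract multiples of the first row from the other rows to obtain $G_{22}=1$ and
$G_{a2}=0$ for $a\geq3$. The multipliers $(G_{a2}-\delta_{a2})/\eta$ lie in
$t\cO[[t]]$. Next subtract multiples of the second column from the other columns to
obtain $G_{11}=1$ and $G_{1b}=0$ for $b\geq3$. These multipliers lie in $\cO[[t]]$,
and the one for the first column is divisible by $t$.

For $a\neq1$ and $b\neq2$ the minor $\eta G_{ab}-G_{1b}G_{a2}$ lies in $s\cO[[t]]$,
and $G_{1b}G_{a2}$ is $0$ or $1$. So every entry other than $G_{12}$ now lies in
$\cO[[t]]$. The block $G'=(G_{ab})_{a,b\geq3}$ is unitriangular modulo $t$, hence
invertible over $\cO[[t]]$. Subtract from the first column a combination of the
columns $3,\dots,e$, with coefficients in $t\cO[[t]]$, to obtain $G_{a1}=0$ for
$a\geq3$.

Now $1=\det G=(1-\eta G_{21})\det G'$, so $1-\eta G_{21}\in\cO[[t]]$. The matrix
$GX_1(-\eta)$ differs from $G$ only in the second column, which becomes
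$(0,1-\eta G_{21},0,\dots,0)^T$. Hence $GX_1(-\eta)\in N(\cO)$.
\end{proof}

\begin{lemma}\label{lem-single}
Let $y=Y_{[i]}$ and $P\in B_r$. Then $y^dP\in F_{r+d}+\cI$ for all sufficiently
large $d$.
\end{lemma}

\begin{proof}
Take $i=1$, so that $y(M)=M_{12}(0)$. Let $C(M)$ be the cofactor of the entry
$(2,1)$ of $M(t)$. Since $M(0)$ is upper unitriangular, the constant term of $C(M)$
is $-y(M)$. When $y(M)$ is invertible, put
\[
M^\natural=M+\frac{1-\det M}{C(M)}\,E_{21}.
\]
The correction is divisible by $t$, and $\det M^\natural=1$. So $M^\natural\in N$,
and $M^\natural=M$ for $M\in N$. The function $P(M^\natural)$ lies in $R[y^{-1}]$.
Hence for large $d$ the function $Q(M)=y(M)^dP(M^\natural)$ lies in $yR$, and
$Q-y^dP\in\cI$. We show that $Q\in F_{r+d}$.

Let $M\in\widetilde N$ and let $Z$ be a direction. By density we may assume that
$Z_{12}(0)=\alpha_1\beta_1\neq0$. Since $Z(t)$ has rank one, both $\det(M+sZ)$ and
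$C(M+sZ)$ have degree at most one in $s$. The constant term of the latter in $t$ is
$-y(M)-s\alpha_1\beta_1$. Therefore $s^{-1}C(M+sZ)$ is a unit of $\cO[[t]]$, and the
correction term for $M+sZ$ lies in $t\cO[[t]]$. Consequently
\[
G=(M+sZ)^\natural=G_0+sZ,
\]
where $G_0$ has entries in $\cO[[t]]$. The $2\times2$ minors of $Z(t)$ vanish, so
Lemma \ref{lem-factor} applies. It gives $G=gX_1(\eta)h$ with $g,h\in N(\cO)$ and
$\eta\in s\cO$.

Write $P(gX_1(\eta)h)=\sum_kp_k(g,h)\eta^k$, where the $p_k$ are polynomials in the
coefficients of $g$ and $h$. For $k>r$ they vanish on $N\times N$, because
$P\in B_r$. Modulo any power of $t$ the group $N$ is a reduced algebraic group, so
they also vanish on $N(\cO)\times N(\cO)$. Thus $P(G)\in s^r\cO$, and the polynomial
$Q(M+sZ)$ lies in $s^{r+d}\cO$. So its degree is at most $r+d$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-pivot}}

Take $i=e$. Write an element of $\widetilde N$ as $M=M(0)A$ with
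$A=1+tA_1+t^2A_2+\cdots$. Then $R=R_0\otimes R_1$, where $R_0$ consists of the
polynomials in $M(0)$ and $R_1$ of the polynomials in $A$. Let $N_0$ be the group of
constant upper unitriangular matrices, and put $N_1=\{A\in N:A(0)=1\}$. Then
$N=N_0\ltimes N_1$.

The group $GL_e(\C)$ acts on $R_1$ by conjugating $A$, and it preserves
$R_1\cap\cI$. By \eqref{eq-rank} the directions are exactly the matrices
$t\,f(t)f'(t)^T$ with $f,f'\in\C[t]^e$. Hence $R_0\subseteq F_0$, and $R_1\cap F_r$
is stable under $GL_e(\C)$.

Next we consider $B_r$. Write $P=\sum_kP_k\otimes Q_k$ with linearly independent
$P_k\in R_0$. For $g_0,h_0\in N_0$ and $g_1,h_1\in N_1$ we have
\[
g_0g_1X_e(s)h_1h_0
=(g_0h_0)\cdot(h_0^{-1}g_1h_0)\,(1+st\,h_0^{-1}E_{e1}h_0)\,(h_0^{-1}h_1h_0).
\]
Here $g_0h_0$ and $h_0$ vary independently. The scalar multiples of the matrices
$h_0^{-1}E_{e1}h_0$ are dense among the nilpotent matrices of rank one, since they
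contain the Borel orbit of the lowest root vector. So $P\in B_r$ if and only if
\[
\deg_sQ_k\bigl(g(1+st\xi)h\bigr)\leq r
\]
for all $k$, all $g,h\in N_1$ and all nilpotent $\xi$ of rank one. It follows that
$B_r=R_0\otimes(R_1\cap B_r)$, and that $R_1\cap B_r$ is stable under $GL_e(\C)$. As
$R_0\subseteq F_0$, we may assume that $P\in R_1\cap B_r$.

The last row of $M(0)$ is $(0,\dots,0,1)$, so $y=Y_{[e]}$ is the entry $(A_1)_{e1}$
and lies in $R_1$. Let $\gamma\in GL_e(\C)$. By Lemma \ref{lem-single}, for large $d$
the element $y^d(\gamma^{-1}P)$ is congruent modulo $\cI$ to an element of $F_{r+d}$.
Setting $M(0)=1$ in that element, we may take it in $R_1\cap F_{r+d}$. Applying
$\gamma$ gives
\begin{equation}\label{eq-conj}
(\gamma y)^dP\in F_{r+d}+\cI\qquad\text{for large }d.
\end{equation}

The forms $\gamma y$, together with $\tr A_1$, span all linear forms in $A_1$.
Moreover $\tr A_1\in\cI$, since it is the coefficient of $t$ in $\det M$. As $\Delta$
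is short, $Y_\Delta$ is an entry of the coefficient $M(0)A_1$ of $t$ in $M$.
Therefore
\[
Y_\Delta\equiv f_1y_1+\dots+f_Ky_K\pmod{\cI},
\]
where $f_k\in R_0\subseteq F_0$ and each $y_k\in F_1$ has the form $\gamma y$. Choose
$d_0$ such that \eqref{eq-conj} holds with exponent $d_0$ for $y_1,\dots,y_K$. For
$d\geq Kd_0$, every term in the expansion of $(\sum_kf_ky_k)^d$ lies in
$F_{d-d_0}\,y_k^{d_0}$ for some $k$. Hence $Y_\Delta^dP\in F_{r+d}+\cI$. \qed

\end{document}
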